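\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\oa}{\mathfrak o}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{{\rm sg}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\title{\Large\bf Weight bases for representations of the\\
symplectic and even orthogonal Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every dominant weight $\la$ of $\g=\spa(2n)$ or $\oa(2n)$ we construct
an irreducible representation of the Drinfeld Yangian $\Y(\g)$ with
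$\g$-highest weight $\la$, together with a weight basis and formulas for all
Drinfeld generators. The family contains all Kirillov--Reshetikhin modules and,
up to automorphisms, all minimal affinizations of type $C$ and a large class of
those of type $D$. The basis vectors are labelled by superpositions of two
Gelfand--Tsetlin patterns with a set of marked loops. The loops account for the
Jordan blocks of the Cartan generators, and the remaining generators act by
Khovanov's merging and splitting maps, multiplied by explicit products.
The same bases serve for the quantum loop algebras.
\end{abstract}

\section{Introduction}

To construct a representation in the sense of Gelfand and Tsetlin \cite{gt} is
to list a basis combinatorially and to write down the matrices of the
generators. For $\spa(2n)$ and $\oa(2n)$ this was done with weight bases by
Molev \cite{m1,m2}, who recognized the branching multiplicity spaces as modules
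over the Yangian of $\gl(2)$. The Yangian of $\gl(n)$ has a Gelfand--Tsetlin
theory of its own, due to Cherednik \cite{ch} and Nazarov and Tarasov \cite{nt}.
It covers in particular the evaluation modules, one for each dominant weight.

Outside type $A$ there is no evaluation homomorphism. The role of the
evaluation modules is taken by the Kirillov--Reshetikhin modules and, more
generally, by the minimal affinizations of Chari and Pressley \cite{c,cp}.
Much is known about their characters \cite{h,na1,s}, path formulas for the
$q$-characters were proposed in \cite{nn}, and there are geometric
realizations \cite{n,na2}. Explicit matrices are another matter. The
Gelfand--Tsetlin method requires the module to be \emph{thin}, that is, the
commutative subalgebra of Drinfeld's presentation must have simple spectrum.
Minimal affinizations are thin in types $A$ and $B$ \cite{h,my}. In types $C$
and $D$ they are not: a Jordan block occurs already in a fundamental module for
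$\oa(8)$. The problem of passing from the $q$-character of such a module to an
explicit basis was raised by Young \cite{y}.

We solve this problem in types $C$ and $D$ for a family of irreducible modules
$L(\la)$, one for each dominant weight $\la$ (Theorem~\ref{thm:main}). To our
knowledge, bases with explicit matrix elements were not previously available
even for general Kirillov--Reshetikhin modules of these types. The entries of
our patterns are joined into strands by a simple pairing rule. A pattern with
$m$ nontrivial closed strands contributes a generalized eigenspace
$\C[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$, and the Cartan generators act on it by
multiplication. Thus their image is a maximal commutative algebra of operators
even though the module is not thin (Corollary~\ref{cor:cartan}).
Theorem~\ref{thm:q} gives the version for quantum loop algebras. We do not
treat arbitrary irreducible modules or the exceptional types, and in type $D$
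we do not obtain all minimal affinizations.

The proof starts from a thin module spanned by pairs of patterns, on which the
Yangian acts by the formulas of Gerasimov, Kharchev, Lebedev and Oblezin
\cite{gklo}, and lets the two patterns collide. The idea of passing to a limit
in Gelfand--Tsetlin formulas is that of Futorny, Grantcharov and Ramirez
\cite{fgr}. The maps which appear in the limit are those of Khovanov \cite{kh},
and before the limit they are those of Lee \cite{l}; for their use in Lie theory
see \cite{bs,es}. What makes the limit exist here is a parity property of closed
strands (Lemma~\ref{lem:odd}). Irreducibility is proved by listing the dominant
eigenvalues, as in \cite{h}, with an additional argument for the cases where
there is more than one.

\section{Notation and preliminary results}

Let $\g$ be $\spa(2n)$ with $n\ge2$ (type $C$) or $\oa(2n)$ with $n\ge4$
(type $D$), with the standard numbering of the simple roots. Write
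$b_{ij}=(\alpha_i,\alpha_j)$ and $d_i=b_{ii}/2$, normalized so that $d_n=2$ in
type $C$ and all other $d_i$ equal $1$. Put
\[
N=n,\quad \kappa=n+1\quad\text{in type $C$},\qquad\qquad
N=\kappa=n-1\quad\text{in type $D$}.
\]
The Yangian $\Y(\g)$ is generated by elements $h_{ir}$, $x^\pm_{ir}$ with
$1\le i\le n$ and $r\ge0$, subject to
\begin{gather}
[h_{ir},h_{jr'}]=0,\qquad [h_{i0},x^\pm_{jr}]=\pm b_{ij}x^\pm_{jr},\qquad
[x^+_{ir},x^-_{jr'}]=\delta_{ij}h_{i,r+r'},\label{rel1}\\
[\xi_{i,r+1},x^\pm_{jr'}]-[\xi_{ir},x^\pm_{j,r'+1}]
=\pm\frac{b_{ij}}2\big(\xi_{ir}x^\pm_{jr'}+x^\pm_{jr'}\xi_{ir}\big),
\qquad \xi=h,\ x^\pm,\label{rel2}\\
\sum_{\pi\in S_m}[x^\pm_{ir_{\pi(1)}},\dots,[x^\pm_{ir_{\pi(m)}},x^\pm_{jr}]\dots]=0,
\qquad i\ne j,\quad m=1-b_{ij}/d_i.\label{rel3}
\end{gather}
Set $h_i(u)=1+\sum_r h_{ir}u^{-r-1}$ and
\[
y_i(p)=\frac{u-p+d_i/2}{u-p-d_i/2}.
\]
We use Drinfeld's classification \cite{d}: a finite-dimensional irreducible
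module has a unique line annihilated by all $x^+_{ir}$; on this line each
$h_i(u)$ acts as a finite product of functions $y_i(p)$, $p\in\C$; and these
products determine the module and can be arbitrary. Such a tuple of products is
called \emph{dominant}. For fixed $i$ the functions $y_i(p)$ are
multiplicatively independent.

Let $\la=(\la_1\ge\dots\ge\la_n\ge0)$ be a dominant weight. In type $D$ it may
be half-integral, and the case $\la_n<0$ reduces to this one by the diagram
automorphism. Put
\[
s=2\la_n,\qquad \mu_r=\la_r-\la_n\ \ (r\le n),\qquad \mu_r=0\ \ (r>n).
\]
We denote by $L(\la)$ the irreducible module whose highest eigenvalues are
\begin{equation}\label{hw}
\begin{gathered}
h_i(u)=\frac{u+\mu_i-(i+1)/2}{u+\mu_{i+1}-(i+1)/2},\qquad i<n,\\
h_n(u)=\frac{u-n/2-1}{u-n/2-1-s}\quad(\text{type }C),\qquad
h_n(u)=\frac{u+\mu_{n-1}-n/2}{u-n/2-s}\quad(\text{type }D).
\end{gathered}
\end{equation}
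For multiples of fundamental weights these are the Kirillov--Reshetikhin
modules, up to a shift of $u$. By the classification in \cite{c,cp} (recalled
in \cite{h}), the data \eqref{hw} are those of a minimal affinization for every
$\la$ in type $C$, and in type $D$ if $\la_{n-1}=\la_n$ or
$\la_1>\la_{n-2}>\la_{n-1}$. In type $C$ all minimal affinizations arise from
these by shifts and the Cartan involution. These facts will not be needed in
the proofs.

Fix an integer $k\ge\max\{\mu_1,1\}$, which must be even in type $C$. Our arrays
have rows $0,1,\dots,N$, and row $N$ is the \emph{top} row. The \emph{sites} of
row $j$ are the numbers
\[
p=z-j/2,\qquad z=1-k,\ 2-k,\ \dots,\ \kappa+s+j,
\]
and $z$ is called the \emph{line} of the site. The extreme sites of the top row
are denoted by $p_{\min}$ and $p_{\max}$. An \emph{entry} $e$ occupies a site
$p_e$ of some row and has a colour $c(e)$, either black ($+1$) or white ($-1$).
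A top entry also has a \emph{label}. In type $C$ the label is $p_e-p_{\min}$
modulo $2$, and in type $D$ it is one of the numbers $n-1$, $n$.
A \emph{coloured pattern} is a finite set of entries with the following
properties.
\begin{itemize}
\item[(i)] Row $0$ consists of black entries at $r-k$ for $r=1,\dots,\kappa$ and
white entries at $r-\mu_r$ for $r=1,\dots,\kappa+s$.
\item[(ii)] For each colour and each $j<N$, the entries of rows $j$ and $j+1$
alternate from left to right, beginning and ending with row $j+1$.
\item[(iii)] The labels of the top entries of each colour alternate. The first
label is even, except for the black entries in type $D$, where it is odd.
\end{itemize}
Each entry outside row $0$ belongs to a \emph{node} of the Dynkin diagram.
Entries of row $i<N$ belong to node $i$. Top entries belong to node $n$ in
type $C$, and to the node given by their label in type $D$. Since $k$ and $s$
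are even in type $C$, the last top entry of each colour is then congruent to
$p_{\max}$ modulo $2$.

Let $0<\ve<1/4$. For a coloured pattern put $t_e=c(e)\ve$ and $l_e=p_e+t_e$, and
set
\[
R_j(u)=\prod_{e\text{ in row }j}(u-l_e),\qquad
Q_i(u)=\prod_{e\text{ of node }i}(u-l_e).
\]
For $i<N$ let $P^\pm_i(u)=R_{i\pm1}(u)$. For $i\ge N$ let
\begin{gather*}
P_i^-(u)=R_{N-1}(u-\tfrac12)R_{N-1}(u+\tfrac12)\quad(\text{type }C),\qquad
P_i^-(u)=R_{N-1}(u)\quad(\text{type }D),\\
P^+_i(u)=\prod_c\big(u-p_{\min}+d_i/2-c\,\ve\big)
\prod_{c'}\big(u-p_{\max}-d_i/2-c'\ve\big).
\end{gather*}
Here $c$ runs over the colours whose first top entry belongs to node $i$, and
$c'$ over those whose last top entry does. These two sets of colours do not
depend on the pattern. Introduce
\begin{align}
H_i(u)&=\frac{P_i^+(u)P_i^-(u)}{Q_i(u-d_i/2)\,Q_i(u+d_i/2)},\label{H}\\
X^\pm_{er}&=\eta^\pm_i\,(l_e\pm d_i/2)^r\,
\frac{P_i^\pm(l_e\pm d_i/2)}{\prod_{f\ne e}(l_e-l_f)},
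\qquad \eta_i^+=1,\quad \eta_i^-=-1/d_i,\label{X}
\end{align}
where $e$ and $f$ belong to node $i$. The numerator and the denominator of
\eqref{H} are monic of the same degree. A \emph{move} shifts an entry $e$ of
node $i$ by $\pm d_i$. It is \emph{allowed} if the result is a coloured pattern,
and $l_e\pm d_i/2$ is its \emph{parameter}.

\begin{prop}\label{prop:thin}
The space $M_\ve$ with a basis $\{v_\Pi\}$ indexed by the coloured patterns is a
$\Y(\g)$-module with the action
\[
h_i(u)\,v_\Pi=H_i(u)\,v_\Pi,\qquad
x^\pm_{ir}\,v_\Pi=\sum_e X^\pm_{er}\,v_{\Pi\pm e}.
\]
The sum is over the entries $e$ of node $i$ whose move by $\pm d_i$ is allowed,
and $\Pi\pm e$ is the result of the move.
\end{prop}

\begin{proof}
The denominators in \eqref{X} are nonzero by the choice of $\ve$. A move at node
$j$ with parameter $v$ multiplies $H_i(u)$ by
$(u-v\pm b_{ij}/2)/(u-v\mp b_{ij}/2)$. This gives the relations between the
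$h_{ir}$ and the $x^\pm_{jr'}$.

Take two coloured patterns which differ by moves of distinct entries $e,f$ of
nodes $i,j$, with parameters $u,v$. Let $C_e$ and $C_f$ be the products of the
two coefficients \eqref{X}, with $r=0$, when $e$, respectively $f$, moves first.
Only the factors involving both entries depend on the order. In terms of the
current value of $\delta=l_e-l_f$ they are as follows. If $i=j$, they are
$1/\delta$ for $e$ and $-1/\delta$ for $f$. If $f$ is one row above $e$, the
move of $e$ to the right has the factor $\delta+\frac12$, and the move of $f$ to
the left has the factor $-\delta-\frac12$ if $d_j=1$ and
$(\delta+\frac12)(\delta+\frac32)$ if $d_j=2$. There are no others, apart from
those obtained by interchanging $e$ and $f$. Hence, when both orders are
allowed, $C_e=C_f$ for moves in opposite directions, and
\begin{equation}\label{exch}
(u-v\mp b_{ij}/2)\,C_f=(u-v\pm b_{ij}/2)\,C_e
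\end{equation}
for two moves in the direction $\pm$. For opposite directions both orders are
allowed, because an inequality between $p_e$ and $p_f$ which holds before and
after also holds in between. For equal directions an order is forbidden only
when one entry, say $f$, has to make room for the other. Then
$u-v=\pm b_{ij}/2$, so \eqref{exch} holds with $C_e=0$. The same linear factor
vanishes when one entry moves twice. This proves \eqref{rel2} and the
off-diagonal part of the last relation in \eqref{rel1}.

An allowed move with parameter $v$ contributes the residue of $u^{r+r'}H_i(u)$
at $v$ to the diagonal element of $[x^+_{ir},x^-_{ir'}]$. So we need to see
that $H_i(u)$ has no other poles. Each zero of its denominator is the parameter
of a move. A forbidden move is blocked by an entry of the same colour in an
adjacent row or by an end of the top row, and this gives a zero of the
numerator at its parameter. If two moves have the same parameter, they concern
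entries of one colour and node at distance $d_i$. By (ii) and (iii) the adjacent
rows then have two entries of this colour between them, so both moves are
forbidden and the numerator has a double zero.

The Serre relations are now automatic; cf.\ \cite{gtl}. For $i\ne j$, the
operator $x^+_{jr}$ is a lowest vector of weight $b_{ij}/d_i$ for the adjoint
action of the $i$th copy of $\mathfrak{sl}(2)$ on ${\rm End}\,M_\ve$, and
similarly for $x^-_{jr}$. This gives \eqref{rel3} for $r_1=\dots=r_m=0$.
A matrix element of the general relation is obtained from this one by
multiplication by a symmetric function of the parameters of the moves at node
$i$, and these are determined by the two patterns.
\end{proof}

\section{Construction of the basis}

A \emph{pattern} $\La$ is obtained from a coloured pattern by erasing the
colours in rows $1,\dots,N$ and keeping the labels. Two entries of one node on
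the same site are called \emph{twins}.

Conditions (ii) and (iii) involve only the order of the entries and their
labels. They therefore make sense for \emph{arrangements}, where the entries
have arbitrary real positions, distinct within a row and within adjacent rows.
A \emph{colouring} of an arrangement is a choice of colours which extends those
of row $0$ and satisfies (ii) and (iii). All our arrangements will have a
colouring. A pattern is regarded as an arrangement by pulling coincident
entries slightly apart.

For each $j<N$, list the entries of rows $j$ and $j+1$ together from left to
right, and \emph{link} the first with the second, the third with the fourth,
and so on. Draw these links in the strip between the two rows. Next list the top
entries alone. In type $C$ link them in the same way; in type $D$ link the
second with the third, the fourth with the fifth, and so on. Draw these links
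above the top row. A link whose ends are in the same row is an \emph{arc}.

The links do not intersect, and they form disjoint curves, the \emph{strands}.
A closed strand is a \emph{loop}. The ends of the open strands are the entries
of row $0$ and, in type $D$, the first and possibly the last top entry.

\begin{lem}\label{lem:col}
In any colouring, a link between different rows joins equal colours, an arc in
a strip joins opposite colours, and an arc above the top row joins opposite
colours exactly when the labels are equal. Reversing the colours along a strand
preserves {\rm(ii)} and {\rm(iii)}, unless the type is $D$ and the strand
contains the first top entry. All colourings are obtained from one of them by
reversing the colours along loops.
\end{lem}

\begin{proof}
Read the entries of a strip from left to right. At each moment, (ii) prescribes
the row from which the next entry of each colour must come. After an even number
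of entries the two prescriptions agree, and after an odd number they differ. So
an entry in an odd place may have either colour, the colour of the next entry is
then forced as stated, and the prescriptions after this pair do not depend on
the choice. The same argument applies to the labels in the top row. In type $D$
the two prescriptions differ at the start, so that the colour of the first entry
is forced and the pairs are shifted by one. Finally, every open strand ends in
row $0$ or at the first top entry in type $D$, so its colours are fixed.
\end{proof}

This argument also shows that two successive entries of a strip which lie in the
same row are linked, and so are two successive top entries with equal labels.
Hence a pair of twins forms a loop, which we call \emph{trivial}. Reversing it
does not change the coloured pattern. So if $\La$ has $m$ nontrivial loops,
there are exactly $2^m$ coloured patterns over $\La$.

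Give each arc the \emph{degree} $1/2$. Give a link between different rows the
degree $1$ if its upper end is to the left of its lower end, and the degree $0$
otherwise. The degree of a strand is the sum of the degrees of its links.

Suppose that two successive top entries have different labels and no entry of
row $N-1$ between them. They are linked in the strip, so they have opposite
colours, and hence they are not linked above. Interchanging them therefore
changes neither the colourings, nor the strands as sets of entries, nor the
degrees. We call this an \emph{exchange}. In particular, it does not matter how
coincident entries are pulled apart.

\begin{lem}\label{lem:odd}
The degree of a loop is an odd integer.
\end{lem}

\begin{proof}
Number the entries of each row from left to right. By the proof of
Lemma~\ref{lem:col}, the ends of a link of degree $1$ have the same number, and
the numbers of the ends of a link of degree $0$ differ by $2$. The numbers of the
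ends of an arc differ by $1$. Orient the loop. Suppose that it has $v_0$ links of
degree $0$ and $v_1$ of degree $1$, and that $a_+$ of its arcs run to the right
and $a_-$ to the left. On going round the loop we return to the same number,
so $2v_0\equiv a_+-a_-\pmod 4$. The loop crosses each strip an even number of
times, so $v_0\equiv v_1\pmod 2$. Therefore
\[
v_1+\tfrac12(a_++a_-)\equiv a_+\pmod 2.
\]
Draw the loop as a smooth simple closed curve whose only horizontal tangents
are at nondegenerate extrema, one on each arc. Its rotation number is $\pm1$,
and it is a signed count of the $a_+$ points where the tangent points to the
right. Hence $a_+$ is odd.
\end{proof}

Choose a base entry on every nontrivial loop $\ell$, and write $c(\ell)$ for its
colour. Put
\[
A(\La)=\C[\,t_\ell\,]\big/(t_\ell^2),\qquad
\sg_\La(c)=\prod_\ell c(\ell)^{(\deg\ell+1)/2},
\]
where $\ell$ runs over the nontrivial loops and $c$ is a colouring. For an entry
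$e$ on such a loop set $t_e=c(e)c(\ell)\,t_\ell\in A(\La)$; this does not depend
on $c$. For all other entries set $t_e=0$. With $l_e=p_e+t_e$ and $\ve=0$,
formula \eqref{H} defines a series $H_i(u)$ with coefficients in $A(\La)$.

Call $\La$ \emph{admissible} if every black entry of row $0$ is joined by a
strand to a white entry of row $0$. The space of our representation is
\[
M(\la)=\bigoplus_{\La\text{ admissible}}A(\La).
\]
It has the basis
\[
\zeta_{\La,S}=\prod_{\ell\in S}t_\ell\in A(\La),
\]
where $\La$ is admissible and $S$ is any set of nontrivial loops of $\La$.

\section{Matrix element formulas}

Let $e$ be an entry of node $i$ in a pattern $\La$, and suppose that its move by
$\pm d_i$ is allowed for some colouring $c$. Denote the resulting pattern by
$\La'$. If $e$ has a twin, we take $e$ to be the one which is ahead in the
direction of the move. Slide $e$ continuously to its new site. The following
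events may occur, and we attach a linear map to each.

\medskip\noindent
\emph{Birth.} If $e$ has a twin in $\La$, their loop becomes nontrivial. Let
$\widetilde A$ be the algebra obtained from $A(\La)$ by adjoining its variable;
the map is the inclusion $A(\La)\subset\widetilde A$. If there is no twin, put
$\widetilde A=A(\La)$.

\medskip\noindent
\emph{Crossing.} The entry $e$ passes an entry $e'$ of an adjacent row. This
happens at most twice. We have $c(e')=-c(e)$, so $e$ and $e'$ are not linked,
and the crossing interchanges their partners in the strip. The colourings valid
both before and after are those with $c(e')=-c(e)$. Call the crossing
\emph{forward} if the lower of the two entries passes from the left of the upper
one to its right. The total degree decreases by $1$ in a forward crossing and
increases by $1$ otherwise. By Lemma~\ref{lem:odd}, a single loop cannot turn
into a single loop. So there are three cases.
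\begin{itemize}
\item A loop \emph{merges} with another strand. The map is the algebra
homomorphism with $t_f\mapsto t_f$ for all entries $f$.
\item A loop \emph{splits} off a strand. The map is
$g\mapsto(t_e-t_{e'})\,\tilde g$, where $\tilde g$ is any preimage of $g$ under
the reverse merging. It is well defined, since the kernel of the merging is
generated by $t_e+t_{e'}$.
\item Only open strands take part, both before and after. We call the crossing
\emph{neutral}, and the map is zero.
\end{itemize}

\noindent
\emph{Exchange.} The entry $e$ passes a top entry with the other label. The map
is the identity.

\medskip\noindent
\emph{Death.} If $e$ acquires a twin in $\La'$, their loop becomes trivial. The
map is $g_0+t_eg_1\mapsto g_1$, where $g_0$ and $g_1$ do not involve this loop.

\medskip
Let $\Phi^\pm_e:\widetilde A\to A(\La')$ be the composition of the maps which
come after the birth. Let $\nu$ be the total number of births, deaths, splittings
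and forward crossings, and set
\begin{equation}\label{sign}
\sigma_e^\pm=\sg_\La(c)\,\sg_{\La'}(c)\,c(e)^\nu.
\end{equation}
We shall see that this sign does not depend on $c$ when $\Phi_e^\pm\ne0$.
Finally, let $\overline X{}^\pm_{er}\in\widetilde A$ be the expression \eqref{X},
taken with $\ve=0$, from which we delete all linear factors of $P^\pm_i$ and of
the denominator that have zero constant term.

\begin{thm}\label{thm:main}
The formulas
\[
h_i(u)\,g=H_i(u)\,g,\qquad
x^\pm_{ir}\,g=\sum_e\sigma^\pm_e\,\Phi^\pm_e\big(\overline X{}^\pm_{er}\,g\big),
\qquad g\in A(\La),
\]
define a representation of $\Y(\g)$ in $M(\la)$. The sum is over the entries of
node $i$, one from each pair of twins, whose move by $\pm d_i$ is allowed for
some colouring. This representation is isomorphic to $L(\la)$, and the vectors
$\zeta_{\La,S}$ form a weight basis.
\end{thm}

Here we show that the formulas define a representation. It is identified in the
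next section.

\begin{proof}[Proof of the first assertion]
Return to the module $M_\ve$, where $t_e=c(e)\ve$. For any pattern $\La$, the
functions on the set of coloured patterns over $\La$ form the algebra
$A_\ve(\La)=\C[t_\ell]/(t_\ell^2-\ve^2)$. Define a function $w_\La$ on this set
by
\[
w_\La=\prod_{\ell\text{ nontrivial loop}}(2t_\ell)^{-(\deg\ell+1)/2}
\prod_{\ell\text{ open}}(2\ve)^{-(\deg\ell)/2}.
\]
The exponents in the first product are integers by Lemma~\ref{lem:odd}, and the
sign of $w_\La$ is $\sg_\La$. For $g\in A_\ve(\La)$ put
\[
[g]=\sum_{\Pi\text{ over }\La}w_\La(\Pi)\,g(\Pi)\,v_\Pi.
\]
As $\La$ runs over all patterns and $g$ over the square-free monomials, these
vectors form a basis of $M_\ve$. We show that the matrices of the generators in
this basis converge as $\ve\to0$.

The series $h_i(u)$ acts by multiplication by $H_i(u)$. The entries on open
strands have $t_e=\pm\ve$, and a pair of twins contributes factors of the form
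$(u-p)^2-\ve^2$. So the limit is the one stated.

Now consider a move of $e$. The factors deleted from \eqref{X} are one factor
$t_e-t_{e'}$ in the numerator for each forward crossing, and one such factor in
the denominator if there is a birth. On the colourings for which the move is
allowed, each of them equals $2t_e$. The product of the remaining factors has
the limit $\overline X{}^\pm_{er}$.

Each event has a counterpart for functions on colourings. A birth is the
inclusion, and a merging is the restriction to the colourings with
$c(e')=-c(e)$. A splitting is the extension by zero from these colourings,
followed by multiplication by $2t_e$; equivalently, it is multiplication of any
extension by $t_e-t_{e'}$. A neutral crossing and an exchange are identity maps.
A death sends $g$ to the sum of the values of $g/(2t_e)$ over the two colourings
of the dying loop. In the monomial bases all these maps are polynomial in $\ve$.
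Except for neutral crossings, their values at $\ve=0$ are the maps defined
above.

The action of the move on $[g]$ is thus given by these maps, applied to $g$
times the undeleted factors, with one correction factor for each event. Write $w$
and $w'$ for the weights of the arrangements before and after the event. The
correction is $w/w'$ multiplied by $(2t_e)^{-1}$ for a birth, by $2t_e$ for a
death, by $1$ for an exchange, and by $(2t_e)^{\varphi-\chi}$ for a crossing.
Here $\varphi=1$ for a forward crossing, $\chi=1$ for a splitting, and these
numbers are $0$ otherwise.

A loop formed by twins has degree $1$, so the correction is a constant sign for
a birth or a death. It is also a constant sign for an exchange. In a crossing
the total degree changes by $1-2\varphi$. If the number of loops changes by
$\Delta$, the correction is, up to a constant sign, a monomial in the quantities
$2t_\ell$ for the loops taking part and in $2\ve$, of total degree
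\[
\tfrac12(1-2\varphi+\Delta)+\varphi-\chi=
\begin{cases}0&\text{if }\Delta=\pm1,\\ 1/2&\text{if }\Delta=0.\end{cases}
\]
If $\Delta=\pm1$, then on the colourings valid both before and after, the
variables in this monomial coincide up to fixed signs. So the correction is a
constant sign. For a neutral crossing it is $\pm\sqrt{2\ve}$.

Consequently the term of a move tends to zero if the move has a neutral
crossing. Otherwise the product of the corrections is a constant sign, and
evaluating it at $c$ gives \eqref{sign}. The limits of the matrices are therefore
given by the formulas of the theorem, on the sum of the spaces $A(\La)$ over all
patterns. They satisfy the defining relations by Proposition~\ref{prop:thin}.
Only a neutral crossing can change which entries of row $0$ are joined to each
other. Hence $M(\la)$ is a submodule.
\end{proof}

\section{Identification of the representation}

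Denote by $\psi_i(\La)$ the value of $H_i(u)\in A(\La)[[u^{-1}]]$ at $t_\ell=0$.

\begin{lem}\label{lem:cartan}
The operators $h_{ir}$ generate the algebra $\bigoplus_\La A(\La)$, acting on
$M(\la)$ by multiplication. In particular, the spaces $A(\La)$ are their
generalized eigenspaces, with distinct eigenvalues $\psi(\La)$.
\end{lem}

\begin{proof}
Put $S_{jr}=\sum l_e^r$, summed over the entries of node $j$. The coefficient of
$u^{-r}$ in $\log H_i(u)$ equals $r^{-1}\sum_j(b_{ij}/d_j)S_{jr}$ plus a constant
and a linear combination of the $S_{jr'}$ with $r'<r$. The Cartan matrix is
invertible, so the algebra in question contains all $S_{jr}$, and hence the
coefficients of the $Q_j(u)$. Their constant terms separate the patterns, so the
algebra contains the projections onto the $A(\La)$. An entry $e$ on a nontrivial
loop has no twin, so $p_e$ is a simple root of $Q_j(u)$ at $t_\ell=0$. By Hensel's
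lemma, its unique lift $l_e$ lies in the subalgebra of $A(\La)$ generated by the
coefficients of $Q_j(u)$.
\end{proof}

The $h_{i0}$ are semisimple on a finite-dimensional module, so it follows that
the $\zeta_{\La,S}$ are weight vectors.

To compute $\psi(\La)$, fix a colouring. A \emph{hole} of a given colour is a site
which carries no entry of that colour. Every row has $k+s$ black holes and $k$
white holes. If $o_{jr}$ is the number of holes to the left of the $r$th entry of
row $j$, all of one colour, then (ii) says that
$o_{j+1,r}\le o_{jr}\le o_{j+1,r+1}$. Equivalently, on passing to the next row
the $a$th hole either stays on its line (a \emph{left step}) or goes to the next
line (a \emph{right step}). So the holes of each colour form nonintersecting
paths. The black and the white paths start on the lines
\[
\beta_a=\kappa-k+a\quad(1\le a\le k+s),\qquad
\gamma_a=a-k+m_a\quad(1\le a\le k),
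\]
respectively, where $m_a\le n-1$ is the length of column $k+1-a$ of the diagram
$\mu$. In type $C$, condition (iii) says that the top holes of each colour come in
pairs $(p,p+1)$: the first with the second, the third with the fourth, and so on.

\begin{lem}\label{lem:paths}
The function $\psi_i(\La)$ is the product of the following contributions.
\begin{itemize}
\item[\rm(a)] If $i<N$, a path through the site $p$ of row $i$ contributes
$y_i(p)$ if it arrives by a left step and leaves by a right step, and
$y_i(p)^{-1}$ if it arrives by a right step and leaves by a left step.
\item[\rm(b)] In type $D$, a path ending at $p$ with a left step contributes
$y_i(p)$, where $i$ is the label of the nearest top entry of its colour on the
right. A path ending with a right step contributes $y_i(p)^{-1}$, where $i$ is the
label of the nearest such entry on the left.
\item[\rm(c)] In type $C$, a pair of paths ending at $(p,p+1)$ contributes
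$y_n(p)$ if both last steps are left, and $y_n(p+1)^{-1}$ if both are right.
Otherwise the first is right, the second is left, and there is no contribution.
\end{itemize}
\end{lem}

\begin{proof}
Formula \eqref{H} is a product over the two colours, so we consider one colour.
For $i<N$, write each $R_j(u)$ as the product over all sites divided by the
product over the holes. The products over all sites cancel. A path through the
sites $p',p,p''$ of rows $i-1,i,i+1$ leaves the factor
\[
\frac{(u-p-\frac12)(u-p+\frac12)}{(u-p')(u-p'')},
\]
which gives (a).

Let $w<w'$ be successive top entries and $b$ the entry of row $N-1$ between them.
The top holes between $w$ and $b$ are reached by right steps, and those between
$b$ and $w'$ by left steps. In type $D$ this gap gives the factors
\[
\frac{u-b}{u-w-\frac12}=\prod_{w<p<b}y_i(p)^{-1},\qquad
\frac{u-b}{u-w'+\frac12}=\prod_{b<p<w'}y_j(p)
\]
to the node $i$ of $w$ and the node $j$ of $w'$. In type $C$ it gives
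\[
\frac{(u-b-\frac12)(u-b+\frac12)}{(u-w-1)(u-w'+1)}.
\]
One of the numbers $b\pm\frac12$ is congruent to $w+1$ modulo $2$ and the other to
$w'-1$, and the two resulting ratios telescope to the product in (c). The holes
before the first top entry are reached by left steps, and those after the last
by right steps. They are accounted for in the same way by the factors of
$P_i^+(u)$.
\end{proof}

Let $\Pi_0$ be the coloured pattern in which the black paths make only left
steps, while the $a$th white path makes $m_a$ left steps followed by $N-m_a$ right
steps. This path ends on the line $\beta_a$ in type $D$ and on the line
$\beta_a-1$ in type $C$. Let $\La_0$ be the underlying pattern.

\begin{lem}\label{lem:top}
The pattern $\La_0$ is admissible, and $\psi(\La_0)$ is given by \eqref{hw}.
\end{lem}

\begin{proof}
For $i<N$, the white paths with $m_a=i$ contribute the factors $y_i(a-k+i/2)$,
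where $-\mu_i<a-k\le-\mu_{i+1}$, and their product is \eqref{hw}. In type $D$
every black path contributes to node $n$. The $a$th white path cancels the
contribution of the $a$th black path if $m_a<n-1$, and contributes to node $n-1$
if $m_a=n-1$. In type $C$ the white pairs cancel the first $k/2$ black pairs. In
both cases the remaining factors multiply to \eqref{hw}.

Every row of $\La_0$ has exactly $2\kappa$ entries on the lines $z\le\kappa$. In
each strip these precede the other entries, so they are linked only among
themselves. They include all black entries of row $0$. In type $D$, those in the
top row form coincident pairs, linked in the strip, so that no strand from row
$0$ reaches them. In type $C$, those in the top row form coincident pairs followed
by one black and one white entry, so the arcs above them join opposite colours.
Thus a strand which starts at a black entry of row $0$ returns to row $0$ and
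changes colour exactly at its arcs. The number of these arcs is odd.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The module $M(\la)$ is nonzero by Lemma~\ref{lem:top}. Take a composition factor.
Its highest eigenvalue is $\psi(\La)$ for an admissible pattern $\La$. We shall
show that every coloured pattern over $\La$ equals $\Pi_0$. Then $\La=\La_0$ and
$\dim A(\La_0)=1$. So $M(\la)$ has only one composition factor, and this is
$L(\la)$ by Lemma~\ref{lem:top}.

Fix a colouring of $\La$. Since $\psi(\La)$ is dominant, every negative
contribution in Lemma~\ref{lem:paths} is cancelled by a positive one at the same
site. Suppose that some hole lies on a line greater than $\kappa+s$. Take the
greatest such line and the lowest row in which it has a hole. All paths at this
site arrive by right steps and, unless they end there, leave by left steps. This
gives a negative contribution which cannot be cancelled. So no path goes beyond
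the line $\kappa+s=\beta_{k+s}$.

The black paths start on all the lines from $\beta_1$ to $\beta_{k+s}$, so they
make only left steps. By Lemma~\ref{lem:paths}(a), each white path then consists
of left steps followed by right steps. It is determined by its final line $z_a$.
There are two cases to exclude.

\medskip\noindent
\emph{Case 1: $z_1<\beta_1$ in type $D$, or the second white path ends with a left
step in type $C$.} In type $D$ the first white path cannot end with a right step,
as there is no black path at that site to cancel its contribution. So
$z_1=\gamma_1$. In type $C$ we have $z_2=\gamma_2\le\beta_2-2<\beta_1$. Put
$\gamma=\gamma_1$ in type $D$ and $\gamma=\gamma_2$ in type $C$. On the lines
$z\le\gamma$, row $0$ and the top row each contain just one hole in type $D$ and
just two in type $C$, all white.

Row $0$ has a black entry on the line $\gamma_1$. By admissibility it is joined
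to a white entry of row $0$. Reverse the colours along this strand. By
Lemma~\ref{lem:col}, conditions (ii) and (iii) still hold, so the holes of each
colour still form paths. Exactly one of the holes of row $0$ on the lines
$z\le\gamma$ is now black. The line of a path never decreases, so the same is true
in the top row.

In type $D$ this means that the single top entry on the line $\gamma_1$ has
changed its colour. All earlier top sites carry both colours, so this entry has
kept its number among the entries of its colour, as well as its label. This
contradicts (iii). In type $C$ it means that the first two top holes have
different colours, so the first one is not part of a pair. This also contradicts
(iii).

\medskip\noindent
\emph{Case 2: Case 1 does not occur, and the coloured pattern is not $\Pi_0$.}
In type $D$ we have $z_a\ge\beta_a$ for all $a$. Take the least $a$ with
$z_a>\beta_a$. The top row has a white entry $e$ on the line $z_a-1$, and we move
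it to the line $z_a$.

In type $C$ both paths of the first white pair end with right steps, so
$z_2\ge\beta_1$ by dominance. Then $z_a\ge\beta_a-1>\gamma_a$ for all $a$, and all
white paths end with right steps. By dominance again, each $z_{2j}$ is one of
$\beta_1,\beta_3,\dots$. Take the least $j$ with $z_{2j}>\beta_{2j-1}$. The top row
has a white entry $e$ on the line $z_{2j}-2$, and we move it to the line $z_{2j}$.

In either type, the move replaces the last right step of one white path, or of
one pair, by a left step. So the sites of row $N-1$ passed by $e$ are white holes.
All sites involved are on lines between $\beta_1$ and $\beta_{k+s}$, so they are
black holes. Hence neither this move nor its reverse involves any event. The
resulting pattern $\La'$ is admissible. If $i$ is the node of $e$, the components
\[
A(\La)\to A(\La')\quad\text{of}\quad x^+_{i0},\qquad\qquad
A(\La')\to A(\La)\quad\text{of}\quad x^-_{i0}
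\]
are multiplications by invertible elements. By Lemma~\ref{lem:cartan}, their
composition is given by an element of $\Y(\g)\,x^+_{i0}$. This element is
invertible on $A(\La)$, hence on the corresponding generalized eigenspace of every
subquotient. But it annihilates the highest vector of our composition factor,
a contradiction.
\end{proof}

Together with Lemma~\ref{lem:cartan}, the theorem gives the following.

\begin{cor}\label{cor:cartan}
The joint eigenvalues of the $h_{ir}$ on $L(\la)$ are in bijection with the
admissible patterns. The eigenvalue $\psi(\La)$ has multiplicity $2^m$, where $m$
is the number of nontrivial loops of $\La$, and it has only one eigenvector up to
a scalar. The $h_{ir}$ generate a maximal commutative subalgebra of
${\rm End}\,L(\la)$.
\end{cor}

Now let $q\in\C^*$ not be a root of unity. Fix $\log q$, and put
\[
[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad \theta=\frac{2\log q}{q-q^{-1}}.
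\]
Consider the quantum loop algebra of $\g$ in Drinfeld's presentation
\cite[Section~12.2]{cpb}, with $q_i=q^{d_i}$.

\begin{thm}\label{thm:q}
In \eqref{H} and \eqref{X}, replace every linear factor $x$ of $P_i^\pm$ and of
the denominators by $[x]$, the power $(l_e\pm d_i/2)^r$ by $q^{r(2l_e\pm d_i)}$
with $r\in\ZZ$, and $\eta_i^-$ by $-[d_i]^{-2}$. In $\overline X{}^\pm_{er}$,
replace each deleted factor by $\theta$. Let the two Cartan currents act by the
expansions of $H_i(u)$ at $q^{2u}=\infty$ and at $q^{2u}=0$. Then the formulas of
Theorem~\ref{thm:main} make $M(\la)$ the irreducible module over the quantum loop
algebra whose highest eigenvalues are \eqref{hw} with every linear factor $x$
replaced by $[x]$.
\end{thm}

\begin{proof}
We list the changes in the proof. Take $\ve$ sufficiently small. The identities
between $C_e$ and $C_f$ in Proposition~\ref{prop:thin} use only $[-x]=-[x]$, and
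\eqref{exch} with brackets is Drinfeld's quadratic relation. The function $H_i(u)$
is rational in $q^{2u}$, and the difference of its two expansions is the sum of
the contributions of its poles. Comparing residues gives the commutator relation
with the stated value of $\eta_i^-$. The Serre relations follow as before, using
$U_{q_i}(\mathfrak{sl}(2))$.

In the passage to the limit, each deleted factor is $[2t_e]$, which equals $2t_e$
times a constant tending to $\theta$. In Lemma~\ref{lem:cartan} the power sums are
those of the $q^{2l_e}$, and the Cartan matrix is replaced by the quantized Cartan
matrix at $q^r$, which is invertible since $q$ is not a root of unity. For the same
reason, $[x]\ne0$ for all nonzero $x\in\frac12\ZZ$. The rest of this section is
unchanged, with the classification \cite[Theorem~12.2.6]{cpb} in place of \cite{d}.
\end{proof}

\noindent
{\it Example.} Let $\g=\oa(8)$, $\la=(1,1,0,0)$ and $k=1$. There is one path of each
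colour, and a pattern is admissible when the two paths meet. This gives $28$
patterns. Only one of them has a nontrivial loop, so $\dim L(\la)=29$. In that
pattern $\La$, both paths pass through the site $5/2$ in rows $1$ and $3$, and they
pass through the sites $2$ and $3$ in row $2$. Let $t$ be the variable of the loop,
based at the entry on the site $2$. On $A(\La)=\C[t]/(t^2)$ we get a Jordan block:
\[
h_2(u)=1-\frac{1+2t}{(u-5/2)^2}.
\]
Let $\zeta$ be the basis vector of the pattern obtained by moving this entry to the
site $3$. A birth and a death give
\[
x^-_{20}\,\zeta=-\tfrac1{16}\big(1+\tfrac32\,t\big),\qquad
x^+_{20}\,(g_0+g_1t)=-(8g_0+16g_1)\,\zeta.
\]
Hence $x^+_{20}x^-_{20}\,\zeta=2\zeta$, in agreement with $h_{20}\,\zeta=2\zeta$.

\end{document}
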